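\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{alg}[theo]{Algorithm}

\newcommand{\Swap}{\mathtt{SWAP}}
\newcommand{\cZ}{c\text{-}\mathtt{Z}}
\newcommand{\cZS}{\mathtt{cZS}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\hole}{\widetilde{\alpha}}

\title{Quantum circuits of $\cZ$ and $\Swap$ gates on a line:\\ optimal gate counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study shortest circuits of $\cZ$ and $\Swap$ gates on a line of $k$ qubits. We prove that the $\cZ$ gates of a graph with bipartite-hole-number $\hole$ cannot be routed with fewer than $\binom{k-\hole}{2}$ $\Swap$ gates. It follows that the worst case costs exactly $(k-1)(k-2)/2$ $\Swap$ gates, and that a random graph of large average degree $d$ costs $k^2/2-\Theta(k^2\log d/d)$. We also show that a simple algorithm produces circuits of asymptotically minimal length for almost all elements of the group generated by these gates.
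\end{abstract}

\section{Introduction}

The description of a quantum algorithm usually lets any two qubits interact. Many processors do not: their qubits sit at fixed places, and distant ones must first be brought together by $\Swap$ gates. Each of these gates adds noise, so it matters how many of them are unavoidable. The simplest instance of the question concerns commuting two-qubit gates on a line. It arises in the preparation of graph states and in variational optimization \cite{Weid}, and the same routing problem occurs in the simulation of fermions \cite{Kiv}.

Bataille and Luque \cite{BL} gave this question an algebraic form. They proved that each element of the group $\cZS_k$, generated by the $\cZ$ and $\Swap$ gates on $k$ qubits, is described by a graph $E$ and a permutation $\sigma$, and they deduced short circuits for fully connected machines. For the line they proposed an exponential search and a rewriting heuristic, and left efficient optimization open. The standard solution on a line is the linear swap network \cite{Kiv,OG}, which makes all pairs adjacent in $k-2$ layers containing $\binom{k-1}{2}$ $\Swap$ gates. Its depth is known to be optimal \cite{Hagge,Weid}. Its size is a harder matter, because a single $\Swap$ can create two new pairs of neighbours. This observation gives the lower bound $(|E|-k+1)/2$ of Stargalla and Wagner \cite{SW}, which for the complete graph is half the size of the network.

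For the complete graph, more can be extracted from discrete geometry. Draw the trajectories of the qubits as curves. Two qubits that become adjacent and are never exchanged then give two touching curves. If no pair is exchanged twice, at most $k-1$ pairs touch, by a theorem of Ackerman and Keszegh \cite{AK} (see also \cite{FS}), so the network is optimal under this restriction. Without the restriction, a theorem of Pach, Rubin and Tardos \cite{PRT15} gives the lower bound $k^2/2-O(k^2\sqrt{\log\log k/\log k})$. Both deductions use the fact that \emph{every} pair has to become adjacent.

We obtain the exact value, as a special case of a bound that holds for all graphs. Following McDiarmid and Yolov \cite{MY}, an \emph{$(s,t)$-hole} of $E$ is a pair of disjoint sets of $s$ and $t$ vertices with no edge between them. The \emph{bipartite-hole-number} $\hole(E)$ is the least value of $s+t-1$, with $s,t\geq1$, such that $E$ has no $(s,t)$-hole. Our main result (Theorem \ref{Tmain}) is that routing $E$ on a line requires at least
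\[
\binom{k-\hole(E)}{2}
\]
$\Swap$ gates, even if the initial and final placements are free. For the complete graph $\hole=1$, so the linear swap network is exactly optimal. For almost all graphs $\hole=O(\log k)$, so only $O(k\log k)$ of its gates can be saved.

After fixing the notation, we attach a system of distances to a sequence of swaps and compare it with the Demazure product. The main theorem follows by inserting a few extra swaps at well chosen places. We then return to the problem of \cite{BL}, in which $\sigma$ is prescribed, and determine the minimal length up to $o(k^2)$ whenever $\hole(E)=o(k)$. Finally we apply these results to graph states and to random circuits.

\section{Circuits on a line, words and tokens}

We keep the notation of \cite{BL}. The qubits are numbered $0,\dots,k-1$, with $k\geq2$. A graph is a set $E$ of pairs of qubits, and $K_k$ is the set of all pairs. We write $Z_{ij}$ for the $\cZ$ gate on $i$ and $j$, $Z_E=\prod_{\{i,j\}\in E}Z_{ij}$, and $S_\sigma$ for the operator that permutes the qubits according to $\sigma\in\mathfrak S_k$. By \cite[Theorem 1]{BL}, every element of $\cZS_k$ has a unique expression $Z_ES_\sigma$, and
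\begin{equation}\label{rules}
Z_EZ_{E'}=Z_{E\oplus E'},\qquad S_\sigma S_{\sigma'}=S_{\sigma\sigma'},\qquad S_\sigma Z_{ij}S_\sigma^{-1}=Z_{\sigma(i)\sigma(j)},
\end{equation}
where $\oplus$ is the symmetric difference. On a line, the available gates are $Z_i=Z_{i,i+1}$ and $S_i=S_{(i,i+1)}$, for $0\leq i\leq k-2$. Let $\ell(G)$ be the least number of such gates whose product is $G$.

A \emph{word} is a sequence $w=m_1\cdots m_L$ of letters in $\{1,\dots,k-1\}$, where the letter $m$ stands for $S_{m-1}$. It moves $k$ \emph{tokens} along the line. At instant $0$, token $p$ is in position $p$. Between the instants $\tau-1$ and $\tau$, the tokens in positions $m_\tau-1$ and $m_\tau$ are exchanged. The \emph{arrangement} at instant $\tau$ is the permutation $\sigma_\tau$ for which $\sigma_\tau(p)$ is the token in position $p$, so that $S_{\sigma_\tau}=S_{m_1-1}\cdots S_{m_\tau-1}$. We say that $w$ \emph{covers} $E$ if the two ends of each edge of $E$ are in adjacent positions at some instant.

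We use three minima:
\begin{itemize}
\item $\mu(E,\sigma)$ is the least length of a word that covers $E$ and has final arrangement $\sigma$;
\item $\mu(E)=\min_\sigma\mu(E,\sigma)$;
\item $\mu^*(E)$ is the minimum of $\mu(E')$ over the graphs $E'$ isomorphic to $E$, which amounts to choosing the initial arrangement freely as well.
\end{itemize}
Thus $\mu^*(E)\leq\mu(E)\leq\mu(E,\sigma)$.

Consider a product of gates $Z_i$ and $S_i$, and let $w$ be the word formed by its $\Swap$ gates. Move these gates to the right by means of (\ref{rules}). A factor $Z_i$ preceded by $\tau$ letters of $w$ becomes $Z_{\sigma_\tau(i)\sigma_\tau(i+1)}$. Hence the product equals $Z_ES_{\sigma_L}$, where $E$ is the set of pairs obtained an odd number of times, and $w$ covers $E$. Conversely, if $w$ covers $E$, we obtain $Z_ES_{\sigma_L}$ by adding one gate $Z_i$ for each edge, at an instant when its ends are adjacent. This proves the following statement.

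\begin{prop}\label{Plength}
A circuit for $Z_ES_\sigma$ on a line contains at least $|E|$ gates $Z_i$ and at least $\mu(E,\sigma)$ gates $S_i$. One circuit attains both numbers, so $\ell(Z_ES_\sigma)=|E|+\mu(E,\sigma)$.
\end{prop}

We write $\inv(\sigma)$ for the number of inversions of $\sigma$. Recall that bubble sort joins any two arrangements by exchanging once each pair that they order differently, and no other pair. All the exchanged pairs are covered.

\section{Cuts and the Demazure product}

\subsection{The cuts of a word}

For $0\leq g\leq k$, the \emph{gap} $g$ separates the positions $p<g$ from the positions $p\geq g$. The letter $m$ moves tokens across the gap $m$ and across no other gap. A \emph{cut} of $w=m_1\cdots m_L$ from $i$ to $j$ is a sequence of gaps
\[
c=(c_0,c_1,\dots,c_{L+1}),\qquad c_0=i,\quad c_{L+1}=j,\quad c_\tau\neq m_\tau\ \text{ for }1\leq\tau\leq L .
\]
One may picture a path running between the trajectories of the tokens. It lies in the gap $c_\tau$ while the letter $m_\tau$ acts, and it passes from $c_\tau$ to $c_{\tau+1}$ at instant $\tau$. Its \emph{length} is $|c|=\sum_{\tau=0}^{L}|c_{\tau+1}-c_\tau|$, which has the parity of $i+j$. Cuts always exist, since no letter equals $0$. We call the shortest ones \emph{geodesics}, denote their length by $d_w(i,j)$, and set
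\[
r_w(i,j)=\tfrac12\bigl(i+j-d_w(i,j)\bigr)\in\mathbb Z .
\]

\begin{lem}\label{Lbasic}
For every word $w$:
\begin{enumerate}
\item[(i)] $r_w(i,j)\leq\min(i,j)$;
\item[(ii)] $r_w(i+1,j-1)\leq r_w(i,j)+1$ for $i<k$ and $j>0$;
\item[(iii)] inserting a letter in $w$ does not increase $r_w(i,j)$;
\item[(iv)] among the geodesics from $i$ to $j$ there are a least one and a greatest one for the componentwise order.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the inequality $d_w(i,j)\geq|i-j|$. Changing the first and last entries of a cut gives $d_w(i,j)\leq d_w(i+1,j-1)+2$, which is (ii). For (iii), take a cut of the longer word and delete the entry belonging to the new letter. The result is a cut of $w$, and it is not longer.

For (iv), let $c$ and $c'$ be geodesics. Their componentwise minimum $c\wedge c'$ and maximum $c\vee c'$ are cuts from $i$ to $j$. For real numbers we have
\[
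|x\wedge x'-y\wedge y'|+|x\vee x'-y\vee y'|\leq|x-y|+|x'-y'| ,
\]
so $|c\wedge c'|+|c\vee c'|\leq|c|+|c'|$. Both are therefore geodesics, and there are only finitely many geodesics.
\end{proof}

\subsection{Words with long geodesics are long}

The \emph{Demazure product} $\delta(w)\in\mathfrak S_k$ is computed from the identity by reading $w$ from left to right, each letter $m$ putting the entries in positions $m-1$ and $m$ in decreasing order. A letter creates at most one inversion, so $\inv(\delta(w))\leq L$. For $\delta\in\mathfrak S_k$ and $0\leq i,j\leq k$, let
\[
\rho_\delta(i,j)=\bigl|\{p<j:\ \delta(p)<i\}\bigr| .
\]
The next lemma is one half of the known description of the Demazure product by min-plus matrix multiplication \cite{Tiskin,Pflueger}. We include its short proof.

\begin{lem}\label{Ldem}
We have $\rho_{\delta(w)}(i,j)\leq r_w(i,j)$ for all $i$ and $j$.
\end{lem}

\begin{proof}
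Put $D_\delta(i,j)=i+j-2\rho_\delta(i,j)$. We show that $d_w\leq D_{\delta(w)}$ by induction on $L$. For the empty word both sides equal $|i-j|$. Let $w'=wm$ and $\delta'=\delta(w')$.

If $j\neq m$, then $D_{\delta'}(i,j)=D_{\delta(w)}(i,j)$. A cut of $w$ that ends at $j$ becomes a cut of $w'$ of the same length when its last entry is repeated. The inequality follows in this case.

For $j=m$ we use $\delta'(m-1)>\delta'(m)$. If $\delta'(m-1)\geq i$, then $D_{\delta'}(i,m)=D_{\delta'}(i,m-1)+1$. Otherwise $\delta'(m)<i$, and $D_{\delta'}(i,m)=D_{\delta'}(i,m+1)+1$. Since $d_{w'}(i,m)\leq d_{w'}(i,m\pm1)+1$, the previous case concludes the proof.
\end{proof}

We also need the classical criterion for the Bruhat order \cite[Theorem 2.1.5]{BB}: if $\rho_\delta\leq\rho_{\delta_0}$ everywhere, then $\delta\geq\delta_0$, and in particular $\inv(\delta)\geq\inv(\delta_0)$.

\begin{prop}\label{Plong}
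Let $u,v\geq0$ with $u+v\leq k$. If $r_w(i,k+u-v-i)\leq u$ for all $u\leq i\leq k-v$, then $w$ has at least $\binom{k-u-v}{2}$ letters.
\end{prop}

\begin{proof}
Write $\bar\imath=k+u-v-i$ and $\delta=\delta(w)$. Let $\delta_0$ be the permutation that reverses the interval $\{u,\dots,k-v-1\}$ and fixes the other points. It has $\binom{k-u-v}{2}$ inversions, and
\[
\rho_{\delta_0}(i,j)=
\begin{cases}
u+\max(0,j-\bar\imath)&\text{if }u\leq i,j\leq k-v,\\
\min(i,j)&\text{otherwise.}
\end{cases}
\]
In the second case $\rho_\delta(i,j)\leq\rho_{\delta_0}(i,j)$ holds trivially. In the first case, Lemma \ref{Ldem} gives
\[
\rho_\delta(i,j)\leq\rho_\delta(i,\bar\imath)+\max(0,j-\bar\imath)\leq u+\max(0,j-\bar\imath).
\]
Hence $L\geq\inv(\delta)\geq\inv(\delta_0)$.
\end{proof}

For $u=v=0$, this is an instance of the principle that the distances between boundary points of an arrangement of curves bound its number of crossings. That principle is developed by Cossarini \cite{Coss}.

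\subsection{Blocking all geodesics with one letter}

A word that covers $E$ need not satisfy the hypothesis of Proposition \ref{Plong}. The new step in our argument is that it can be repaired cheaply.

\begin{lem}\label{Linsert}
Suppose that $E$ has no $(s,t)$-hole and that $w$ covers $E$. Let $w'$ be obtained from $w$ by inserting any number of letters. If $i+j=k+s-t$ and $r_{w'}(i,j)\geq s$, then one more letter can be inserted in $w'$ so that $r_{w'}(i,j)$ decreases.
\end{lem}

\begin{proof}
Move the tokens along $w'$, with the convention that the inserted letters do nothing. Every arrangement of $w$ still occurs, so the ends of each edge of $E$ are adjacent at some instant. Moreover, no letter $m$ of $w'$ moves a token across a gap other than $m$.

Let $c$ be a geodesic of $w'$ from $i$ to $j$. Say that a token is \emph{below} $c$ if, at every instant $\tau$, its position is less than $\min(c_\tau,c_{\tau+1})$. Say that it is \emph{above} $c$ if, at every instant $\tau$, its position is at least $\max(c_\tau,c_{\tau+1})$.

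Start with the $i$ tokens in positions less than $c_0$. At instant $\tau$, discard those whose position is at least $c_{\tau+1}$. There are at most $\max(0,c_\tau-c_{\tau+1})$ of them. The others remain in positions less than $c_{\tau+1}$ when the next letter acts, since that letter differs from $c_{\tau+1}$. The downward steps of $c$ add up to $(|c|+i-j)/2$. So the number of tokens below $c$ is at least
\[
i-\tfrac12(|c|+i-j)=r_{w'}(i,j)\geq s .
\]
In the same way, the number of tokens above $c$ is at least
\[
k-i-\tfrac12(|c|+j-i)=k-i-j+r_{w'}(i,j)\geq t .
\]

Now let $c^-$ and $c^+$ be the least and the greatest geodesics. There are $s$ tokens below $c^-$ and $t$ tokens above $c^+$, and these two sets are disjoint. Since they do not form a hole, $E$ has an edge $\{a,b\}$ with $a$ below $c^-$ and $b$ above $c^+$. At some instant $\tau$, the tokens $a$ and $b$ occupy adjacent positions $m-1$ and $m$. Every geodesic $c$ lies between $c^-$ and $c^+$, and therefore satisfies
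\[
c_\tau=c_{\tau+1}=m .
\]

Insert the letter $m$ at instant $\tau$. A cut of the new word from $i$ to $j$ is obtained from a cut $c$ of $w'$ by placing an entry $x\neq m$ between $c_\tau$ and $c_{\tau+1}$. If $c$ is a geodesic, this adds $2|x-m|\geq2$ to its length. If it is not, its length is already at least $d_{w'}(i,j)+2$, by parity. So the distance increases by at least $2$.
\end{proof}

\section{Optimization of circuits for the line topology}

\subsection{A lower bound for every graph}

\begin{theo}\label{Tmain}
For every graph $E$ on $k$ vertices,
\[
\mu^*(E)\geq\binom{k-\hole(E)}{2}.
\]
In particular, $\ell(Z_ES_\sigma)\geq|E|+\binom{k-\hole(E)}{2}$ for every $\sigma\in\mathfrak S_k$.
\end{theo}

\begin{proof}
Since $\hole$ is invariant under isomorphism, it is enough to bound the length $L$ of a word $w$ that covers $E$. Choose $s,t\geq1$ such that $s+t-1=\hole(E)$ and $E$ has no $(s,t)$-hole. Put $n=k-\hole(E)$, which is nonnegative. We may assume $n\geq1$. Write $\bar\imath=k+s-t-i$.

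We insert letters in $w$ until the current word $w'$ satisfies
\begin{equation}\label{goal}
r_{w'}(i,\bar\imath)\leq s-1\qquad\text{for }s-1\leq i\leq k-t+1 .
\end{equation}
At the two ends of this range, the inequality always holds by Lemma \ref{Lbasic}(i). We treat the $n$ remaining values $i=s,\dots,k-t$ in increasing order. When we reach $i$, the inequality holds for $i-1$, so $r_{w'}(i,\bar\imath)\leq s$ by Lemma \ref{Lbasic}(ii). If equality holds, we insert the letter provided by Lemma \ref{Linsert}. By Lemma \ref{Lbasic}(iii), this preserves the inequalities already obtained.

We thus reach (\ref{goal}) after at most $n$ insertions. Proposition \ref{Plong}, with $u=s-1$ and $v=t-1$, gives $L+n\geq\binom{n+1}{2}$, that is, $L\geq\binom n2$. The last assertion follows from Proposition \ref{Plength}.
\end{proof}

\begin{example}
The word $232$ produces the arrangements $0123$, $0213$, $0231$, $0321$, so it covers $K_4$. Take $s=t=1$. For $(i,\bar\imath)=(1,3)$, the extreme geodesics are $(1,1,1,1,3)$ and $(1,1,2,3,3)$. Token $0$ is below the first and token $1$ is above the second. They are adjacent at instant $0$, so we insert the letter $1$ there. The next two steps use the edges $\{0,2\}$ and $\{0,3\}$, and we get
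\[
232\ \longrightarrow\ \underline{1}232\ \longrightarrow\ 12\underline{1}32\ \longrightarrow\ 12132\underline{1}.
\]
The last word is a reduced word for the longest permutation of $\mathfrak S_4$.
\end{example}

Theorem \ref{Tmain} is a statement about words, so it also applies when the edges of $E$ carry other two-qubit gates. Idle qubits do not help either. Indeed, erasing some tokens, together with the exchanges in which they take part, leaves a word that covers the graph induced on the other tokens.

\subsection{The exact worst case}

For $n=k,k-1,\dots,3$ in turn, apply the letters $2,3,\dots,n-1$. At the start of such a pass, the token in position $1$ is adjacent to the token in position $0$. It is then exchanged with each of the tokens in positions $2,\dots,n-1$, and never moves again. The two tokens left at the end are adjacent. So this word covers $K_k$, and its length is $\sum_{n=3}^k(n-2)=\binom{k-1}{2}$. Since $\hole(K_k)=1$, Theorem \ref{Tmain} shows that no shorter word does.

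\begin{theo}\label{Texact}
For every $k\geq2$,
\[
\max_E\mu(E)=\max_E\mu^*(E)=\mu^*(K_k)=\frac{(k-1)(k-2)}{2}.
\]
\end{theo}

The linear swap network with $k-2$ layers \cite{Weid} has this number of gates. It is therefore optimal in size and in depth at the same time. In geometric terms, Theorem \ref{Texact} says that the bound on crossings implied by \cite{AK} remains valid when two curves may cross any number of times.

The term $\hole(E)$ in Theorem \ref{Tmain} is also of the right order for less dense graphs. Let $E$ consist of a clique and $a\leq k/2$ isolated vertices. Then $a+1\leq\hole(E)\leq2a+1$, while $\mu^*(E)=\binom{k-a-1}{2}$.

\subsection{Circuits with a prescribed permutation}

To simplify a circuit in the sense of \cite{BL}, one must reproduce $\sigma$ as well as $E$. The following algorithm reverses the line and then sorts it. Its first step is the reduction to normal form of \cite{BL}.

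\begin{alg}\label{Alg} \texttt{LineZS}\\
\textbf{Input}: a product of $N$ gates $Z_i$ and $S_i$.\\
\textbf{Output}: an equal product of $|E|+k(k-1)-\inv(\sigma)$ such gates.
\begin{enumerate}
\item Read the product once, following the tokens, to obtain its form $Z_ES_\sigma$.
\item Go from the identity to the reversed arrangement by bubble sort. Just before a gate $S_i$ exchanges the two ends of an edge of $E$, write $Z_i$.
\item Go from the reversed arrangement to $\sigma$ by bubble sort.
\end{enumerate}
\end{alg}

Step 2 exchanges every pair once, and step 3 uses $\binom k2-\inv(\sigma)$ gates. The output is correct by the argument leading to Proposition \ref{Plength}, and it is computed in $O(N+k^2)$ operations. The algorithm is naive, but it turns out that it can hardly be improved unless $E$ has large holes.

\begin{theo}\label{Tperm}
For every $\varepsilon>0$ there is $\eta>0$ such that, for every $k$, every graph $E$ with $\hole(E)\leq\eta k$ and every $\sigma\in\mathfrak S_k$,
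\[
0\leq|E|+k(k-1)-\inv(\sigma)-\ell(Z_ES_\sigma)\leq2\varepsilon k^2 .
\]
In particular, Algorithm \ref{Alg} is optimal up to a factor $1+o(1)$ whenever $\hole(E)=o(k)$.
\end{theo}

The proof uses different tools, and we give it in Appendix \ref{App}. It reduces the statement to the crossing lemma of Pach, Rubin and Tardos \cite{PRT18}. For $E=K_k$ the reduction is immediate. The difficulty lies in the other graphs, which may be too sparse to force many touchings by themselves.

\section{The cost of entanglement on a line}

\subsection{The most expensive graph state}

Let $|+\rangle=(|0\rangle+|1\rangle)/\sqrt2$, and let $|\Psi_E\rangle=Z_E|+\rangle^{\otimes k}$ be the graph state of $E$. Every $S_\sigma$ fixes $|+\rangle^{\otimes k}$, and the signs of the amplitudes of $|\Psi_E\rangle$ determine $E$. So the elements of $\cZS_k$ that prepare $|\Psi_E\rangle$ are exactly the $Z_ES_\sigma$. Proposition \ref{Plength} and Theorem \ref{Texact} give the following.

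\begin{cor}
The least number of gates $Z_i$ and $S_i$ that transform $|+\rangle^{\otimes k}$ into $|\Psi_E\rangle$ is $|E|+\mu(E)$. Its maximum over all graphs is exactly $(k-1)^2$, and only $K_k$ attains it.
\end{cor}

This cost depends on the state and not just on its entanglement class. The complete graph and the star both give states that are equivalent to $|\mathtt{GHZ}_k\rangle$ under local unitaries \cite{HEB}, yet $2k-3$ gates suffice for a star centred at $0$.

\subsection{Graphs that need the whole network}

Let $\beta(E)$ be the largest $b\geq 0$ such that $E$ has a $(b,b)$-hole. Then $\beta(E)+1\leq\hole(E)\leq2\beta(E)+1$.

Take a hole $(A,B)$ of this size, and let $C$ be the set of the other vertices. Start with the tokens in three blocks $A,B,C$. Sort them to the order $C,A,B$, with each block reversed. Every pair outside $A\times B$ is exchanged once, so this word covers $E$ with $\binom k2-\beta(E)^2$ letters. On the other hand,
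\begin{equation}\label{linear}
\binom{k-a}{2}\geq\binom k2-ak\qquad(0\leq a\leq k).
\end{equation}
Together with Theorem \ref{Tmain}, this characterizes the graphs that are asymptotically hardest to route.

\begin{cor}
For every graph $E$,
\[
\beta(E)^2\leq\binom k2-\mu^*(E)\leq\bigl(2\beta(E)+1\bigr)k .
\]
Hence $\mu^*(E)=(\frac12-o(1))k^2$ if and only if $\beta(E)=o(k)$.
\end{cor}

Such graphs can be very sparse. Let $E$ be $d$-regular, with all nontrivial eigenvalues at most $\lambda$ in absolute value. The expander mixing lemma gives $\beta(E)\leq\lambda k/d$, so $\mu^*(E)\geq\binom k2-k-2\lambda k^2/d$.

\subsection{Random graphs and random circuits}

\begin{theo}\label{Trandom}
There are constants $d_0,c>0$ with the following property. Let $d_0\leq d\leq k/2$, and let $E$ contain each pair independently with probability $d/k$. Then, with probability tending to $1$ as $k\to\infty$,
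\[
\binom k2-k-\frac{4k^2\ln d}{d}\ \leq\ \mu^*(E)\ \leq\ \frac{k^2}{2}-\frac{c\,k^2\ln d}{d}.
\]
\end{theo}

\begin{proof}
Take $d_0\geq e^2$ and $s=\lceil2k\ln d/d\rceil$, which tends to infinity with $k$. The expected number of $(s,s)$-holes is at most
\[
\binom ks^2e^{-ds^2/k}\leq\Bigl(\Bigl(\frac{ek}{s}\Bigr)^2d^{-2}\Bigr)^{s}\leq\Bigl(\frac{e}{2\ln d}\Bigr)^{2s}\longrightarrow0 .
\]
So with high probability $\hole(E)\leq2s-1\leq1+4k\ln d/d$. The lower bound follows from Theorem \ref{Tmain} and (\ref{linear}).

For the upper bound, colour $E$ properly with $\chi$ colours and place the colour classes in consecutive blocks. Reverse the order of the blocks, keeping the order inside each block. This covers $E$ with at most $(1-1/\chi)k^2/2$ letters. For $d_0$ large enough, $\chi=O(d/\ln d)$ with high probability \cite{Bol,Luc}.
\end{proof}

For $d=k/2$ the graph is uniform, and we find $\mu^*(E)=k^2/2-\Theta(k\log k)$. The counting bound of \cite{SW} gives about $k^2/8$ in this case.

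A uniform element $Z_ES_\sigma$ of $\cZS_k$ has $E$ and $\sigma$ uniform. With high probability, $|E|$ and $\inv(\sigma)$ both equal $(\frac14+o(1))k^2$, and $\hole(E)=O(\log k)$ by the proof above. So Theorem \ref{Tperm} applies to it. It also applies to $Z_{K_k}$, for which Algorithm \ref{Alg} gives its longest possible output, $\frac32k(k-1)$ gates.

\begin{cor}
Almost all elements of $\cZS_k$ have length $(1+o(1))k^2$ in the generators $Z_i$ and $S_i$, and Algorithm \ref{Alg} is asymptotically optimal for them. The diameter of the Cayley graph is $(\frac32-o(1))k^2$.
\end{cor}

The assertion about the diameter involves only the complete graph, and can also be deduced directly from \cite{PRT15}.

\section{Conclusion and perspectives}

We have bounded the number of $\Swap$ gates needed on a line in terms of the bipartite holes of the interaction graph. The bound gives the exact worst case for every $k$, identifies the graphs that need essentially the whole swap network, and gives the order of the possible saving for random graphs. When the permutation is prescribed, we have solved the optimization problem of \cite{BL} asymptotically for almost all elements of the group. We do not obtain a shortest circuit for each individual element. Several questions remain.

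\subsection{Lower order terms}

For a uniform graph, the constant in the term $\Theta(k\log k)$ is not determined. The error term in Theorem \ref{Tperm} is much weaker than the one in Theorem \ref{Tmain}, and it is natural to ask whether it can be reduced to $O(k\,\hole(E))$.

\subsection{Other networks and other gates}

Lemma \ref{Linsert} uses the fact that a cut separates the line into two sides. On a ring one would need pairs of cuts, and the exact worst case is open to us. Our bounds also concern routing by $\Swap$ gates only. Controlled-Not gates allow other strategies, in which the wires carry parities of qubits \cite{MR,Klaver}. It would be interesting to know whether a similar method applies to them.

\appendix
\section{Proof of Theorem \ref{Tperm}}\label{App}

A family of Jordan arcs is in \emph{general position} if no three of them share a point and no two share infinitely many points. Two arcs \emph{touch} if they have exactly one common point and do not cross there. Pach, Rubin and Tardos \cite{PRT18} proved that $n$ arcs in general position with $T$ touching pairs have $\Omega\bigl(T(\log\log(T/n))^{1/504}\bigr)$ intersection points, as soon as $T/n$ exceeds an absolute constant. We use only the following consequence.

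\begin{claim}[\cite{PRT18}]\label{Ccross}
For every $R$ there is $R'$ such that $n$ Jordan arcs in general position with $T\geq R'n$ touching pairs have at least $RT$ intersection points.
\end{claim}

The theorem rests on the next statement.

\begin{prop}\label{Pexch}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $\hole(E)\leq\eta k$ and a word $w$ of length $L\leq k^2$ covers $E$, then at most $\varepsilon k^2$ pairs of tokens are never exchanged by $w$.
\end{prop}

\begin{proof}
Let $R'$ be given by Claim \ref{Ccross} for $R=2+16/\varepsilon$. Fix an integer $n\geq2$ with $\varepsilon(n-1)/8\geq R'$, and set
\[
M=530n^2,\qquad\eta=\min\Bigl(\frac1{8n},\frac{\varepsilon}{2^{M+1}}\Bigr),\qquad h=\Bigl\lfloor\frac{k}{8n}\Bigr\rfloor .
\]
Since $\hole(E)\geq1$, we have $k\geq8n$, and so $h\geq k/(16n)$. Suppose that more than $\varepsilon k^2$ pairs are never exchanged.

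\medskip\noindent\emph{Step 1: boxes.} We first build a simple analogue of the cuttings used in computational geometry. For an offset $a\in\{0,\dots,h-1\}$ and $q\geq0$, the \emph{band} $q$ is the set of positions in $[a+(q-1)h,\,a+qh]$. At most $k/h+2$ bands are nonempty, and any two adjacent positions lie in a common band.

A token can enter band $q$ only through one of the letters $a+(q-1)h$ and $a+qh+1$. So the total number of entries into bands is at most the number of letters congruent to $a$ modulo $h$, plus the number congruent to $a+1$. Choose $a$ so that this sum is at most its average $2L/h$.

For each band, split the instants $0,\dots,L$ into consecutive intervals, starting a new interval just after every $h$-th entry into the band. A \emph{box} is the product of such an interval with the band. A token \emph{visits} the box if it is in the band at some instant of the interval. Each box is visited by at most $(h+1)+(h-1)=2h$ tokens, and the number of boxes is at most
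\[
\frac kh+2+\frac{2L}{h^2}\leq16n+2+512n^2\leq M .
\]

\medskip\noindent\emph{Step 2: most pairs share a box.} The \emph{type} of a token is the nonempty set of boxes that it visits. Call a type \emph{rare} if fewer than $\hole(E)$ tokens have it. At most $2^M\eta k\leq\varepsilon k/2$ tokens have a rare type, and they belong to at most $\varepsilon k^2/2$ pairs.

Two tokens whose types are not rare visit a common box. This is clear if their types are equal. Otherwise, the two types define disjoint sets of at least $\hole(E)$ tokens each, so some edge of $E$ joins these sets. The ends of this edge are adjacent at some instant. They therefore visit a common box, and this box belongs to both types.

Thus at least $\varepsilon k^2/2$ of the pairs that are never exchanged visit a common box. Assign one such box to each of them. For a set $P$ of at least $\varepsilon k^2/4$ of these pairs, the assigned boxes lie in bands whose indices have the same parity. Regard a box as the closed rectangle, possibly degenerate, that it spans in the plane. The boxes in bands of a given parity are then pairwise disjoint.

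\medskip\noindent\emph{Step 3: a sample.} Choose a set of $n$ tokens uniformly at random. A given pair is chosen with probability $\theta=n(n-1)/(k(k-1))$. Let $X$ be the number of letters of $w$ that exchange two chosen tokens. Call a pair of $P$ \emph{isolated} if both its tokens are chosen and no other chosen token visits its box. Let $T$ be the number of isolated pairs.

Given that a pair of $P$ is chosen, the probability that another chosen token visits its box is at most
\[
(n-2)\,\frac{2h-2}{k-2}\leq\frac{2hn}{k}\leq\frac14 .
\]
Hence $\mathbb E[T]\geq\frac{3}{16}\varepsilon\theta k^2$, while $\mathbb E[X]\leq\theta k^2$. It follows that
\[
\mathbb E\Bigl[T-\frac{\varepsilon}{16}X\Bigr]\geq\frac{\varepsilon\theta k^2}{8}\geq\frac{\varepsilon n(n-1)}{8}\geq R'n .
\]
We can therefore fix a sample with $T\geq R'n$ and $X\leq16T/\varepsilon$.

\medskip\noindent\emph{Step 4: touchings.} Represent each chosen token $x$ by the polygonal arc through the points $(\tau,\sigma_\tau^{-1}(x))$, for $0\leq\tau\leq L$, prolonged horizontally at both ends. These $n$ arcs are in general position, and their only intersections are $X$ crossings. An arc meets a box if and only if its token visits the box.

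For an isolated pair, the two arcs are disjoint, both meet the assigned box, and no other arc meets it. Take a shortest segment in this box joining the two arcs. Apart from its endpoints, it avoids all the arcs. Different isolated pairs have different boxes, so these segments are pairwise disjoint. In a thin neighbourhood of each segment, push one of the two arcs along the segment until it touches the other.

We obtain $n$ Jordan arcs in general position, with $T\geq R'n$ touching pairs and
\[
X+T\leq(1+16/\varepsilon)T<RT
\]
intersection points. This contradicts Claim \ref{Ccross}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tperm}]
Algorithm \ref{Alg} shows that $\mu(E,\sigma)\leq k(k-1)-\inv(\sigma)$, which gives the first inequality. In particular, an optimal word has at most $k^2$ letters, and Proposition \ref{Pexch} applies to it.

Each of the $\inv(\sigma)$ pairs whose order is reversed by $\sigma$ is exchanged at least once. Each of the other pairs is exchanged an even number of times, so all but $\varepsilon k^2$ of them are exchanged at least twice. Hence
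\[
\mu(E,\sigma)\geq\inv(\sigma)+2\Bigl(\binom k2-\inv(\sigma)-\varepsilon k^2\Bigr)=k(k-1)-\inv(\sigma)-2\varepsilon k^2 .
\]
Proposition \ref{Plength} gives the second inequality. The last assertion follows because the output of the algorithm has at least $\binom k2$ gates.
\end{proof}

\end{document}
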